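\documentclass[11pt,twoside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[bookmarks=false,pdfborder={0 0 0.05}]{hyperref}

\def\defn#1{{\sf #1}}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\Red}{Red}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Hurwitz transitivity in affine Coxeter groups]
{A Euclidean proof of Hurwitz transitivity\\ in affine Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wegener proved that the reduced reflection decompositions of a parabolic
quasi-Coxeter element in an affine Coxeter group form a single Hurwitz orbit.
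We give a short proof which rests on the triangle inequality and the
integrality of the Cartan numbers. It treats all types at once and does not
use the corresponding theorem for finite groups.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

The braid group $\mathcal B_m$ acts on the $m$-tuples of elements of any
group. In this \defn{Hurwitz action} the generator $\sigma_i$ and its inverse
change only the entries $(a,b)$ in positions $i$ and $i+1$, according to
\[
\sigma_i\colon (a,b)\mapsto(aba^{-1},a),\qquad
\sigma_i^{-1}\colon (a,b)\mapsto(b,b^{-1}ab).
\]
Tuples in one orbit are called \defn{Hurwitz equivalent}, written $\sim$.
They have the same product and generate the same subgroup.

Let $W$ be a Coxeter group with set of reflections $T$. A \defn{reflection
decomposition} of $w\in W$ is a tuple of reflections with product $w$. The
shortest ones are called \defn{reduced}, and they form a set $\Red_T(w)$ on
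which the braid group acts. In the dual approach to Coxeter groups,
transitivity of this action takes the place of Matsumoto's theorem. It holds
for Coxeter elements \cite{Bes03,IS10,BDSW14}. In a finite Coxeter group it
holds exactly for the parabolic quasi-Coxeter elements \cite{BGRW17}, whose
definition is recalled in Section~\ref{sec:affine}. The subject of this note
is the following theorem of Wegener \cite[Theorem~1.1]{Weg20}.

\begin{theorem}\label{thm:main}
For every parabolic quasi-Coxeter element $w$ of an affine dual Coxeter system
$(W,T)$, the set $\Red_T(w)$ is a single Hurwitz orbit.
\end{theorem}

Wegener's proof projects decompositions to the finite Weyl group and studies
the image and the fibres of this projection. It depends on the finite case
\cite{BGRW17}, on a reduction theorem of Lewis and Reiner \cite{LR16}, and on
results about root lattices and parabolic subgroups \cite{BW18}. The first two
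were originally proved case by case. Wegener and Yahiatene \cite{WY23} later
gave uniform proofs for Weyl groups and affine Coxeter groups, working with the
Bruhat graph, Dyer's canonical simple systems of reflection subgroups, and
parabolic closures.\footnote{This account of the methods of \cite{WY23} is
based on the introduction and the preparatory sections of its preprint version.
No line-by-line comparison with the published proof has been made.}
More recently, all Hurwitz orbits of reduced decompositions were determined in
type $\widetilde A$ \cite{Weg26}.

The proof below needs none of these tools. Applied to a point $x$, a
decomposition of $w$ traces a path from $x$ to $wx$. By the triangle
inequality, Hurwitz moves can push this path into any ball that contains its
two ends. If $w=t_1\cdots t_k$ is parabolic quasi-Coxeter, one can choose $x$
so that $wx=t_1x$ and so that the ball with diameter $[x,t_1x]$ contains no
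other point which the path could visit. The path then has to step from $x$ to
$t_1x$. Hence $t_1$ occurs in the decomposition, and we can cancel it and use
induction.

The idea of removing the peaks of a path by Hurwitz moves is due to Baumeister,
Dyer, Stump and Wegener \cite[Proposition~2.2]{BDSW14}, who work in the Bruhat
graph. Wegener and Yahiatene \cite{WY20,WY23} extended it to non-reduced
decompositions. Proposition~\ref{prop:ball} is a metric version of that idea.
Induction by splitting off one reflection, and the relevance of root lattices,
are also familiar from the finite case \cite{BGRW17,BW18,WY23}. Our
contribution is to let the decompositions act on the orbit of one well-chosen
point, where comparing distances replaces the structure theory of reflection
subgroups.

\bigskip
\noindent\textbf{Structure of the paper.}
Section~\ref{sec:affine} fixes notation. In Section~\ref{sec:balls} we push
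paths into balls, and in Section~\ref{sec:nearest} we choose the point $x$.
Section~\ref{sec:proof} combines the two and ends with a consequence for
non-reduced decompositions.

\section{Affine Coxeter groups and quasi-Coxeter elements}\label{sec:affine}

Let $\Phi$ be a crystallographic root system spanning a Euclidean space $V$ of
dimension $n\ge1$, and let $W_\Phi$ be its Weyl group. Thus
$2(\alpha\mid\beta)/(\alpha\mid\alpha)\in\ZZ$ for all $\alpha,\beta\in\Phi$.
Let $T$ be the set of orthogonal reflections in the hyperplanes
\[
\{v\in V : (v\mid\alpha)=\ell\}\qquad(\alpha\in\Phi,\ \ell\in\ZZ).
\]
We call the hyperplane the \defn{mirror} of the reflection, and $\pm\alpha$ its
\defn{root}. The linear part of an isometry $g$ is denoted by $\bar g$.

The \defn{affine Coxeter group} $W=\langle T\rangle$ is the semidirect product
of $W_\Phi$ and the translations by the coroot lattice. It is a Coxeter group
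with set of reflections $T$, and its rank is $n+1$ if $\Phi$ is irreducible
\cite[Proposition~4.2 and Theorem~4.6]{Hum90}. In general it is the direct
product of the affine groups of the components of $\Phi$. The pairs $(W,T)$
obtained in this way are the \defn{affine dual Coxeter systems}. We record
three immediate facts.
\begin{enumerate}
\item[(A1)] A bounded set contains only finitely many points of any
$W$-orbit, since an orbit is a finite union of cosets of the coroot lattice.
\item[(A2)] No point of $V$ is fixed by all of $W$.
\item[(A3)] If some reflections generate $W$, then their roots span $V$.
Indeed, a vector orthogonal to these roots is fixed by $W_\Phi$, hence is zero.
\end{enumerate}

A \defn{simple system} is a subset $S\subseteq T$ for which $(W,S)$ is a
Coxeter system. Its cardinality is the rank of $W$
\cite[Theorem~3.8]{BMMN02}. The next definition is that of \cite{Weg20}.

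\begin{definition}\label{def:qc}
Let $N$ be the rank of $W$. We call $w\in W$ a \defn{parabolic quasi-Coxeter
element} if there are a simple system $\{s_1,\dots,s_N\}$ and a tuple
$(t_1,\dots,t_k)\in\Red_T(w)$ with $k\le N$ and
$\langle t_1,\dots,t_k\rangle=\langle s_1,\dots,s_k\rangle$. If $k=N$, we call
$w$ a \defn{quasi-Coxeter element}.
\end{definition}

We need only one property of reduced decompositions. It is essentially the
hypothesis under which peaks are removed in \cite{WY23}.

\begin{definition}
A tuple of reflections is \defn{tight} if no tuple in its Hurwitz orbit has
two equal adjacent entries.
\end{definition}

Reduced decompositions are tight, because equal adjacent entries cancel.
Tightness is inherited by Hurwitz equivalent tuples and by blocks of
consecutive entries.

\section{Hurwitz action and Euclidean balls}\label{sec:balls}

The \defn{path} of a point $x\in V$ under a decomposition $(r_1,\dots,r_m)$ of
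$w$ consists of the points
\[
x_i=r_{i+1}\cdots r_m\,x\qquad(0\le i\le m).
\]
Thus $x_0=wx$ and $x_m=x$, and $r_i$ exchanges $x_{i-1}$ and $x_i$. This
section is devoted to the following statement.

\begin{proposition}\label{prop:ball}
Let $B\subseteq V$ be a closed ball, possibly of radius $0$, which contains $x$
and $wx$. Every tight decomposition of $w$ is Hurwitz equivalent to one under
which the path of $x$ lies in $B$.
\end{proposition}

A single peak is removed by the classical trick of folding a segment at the
mirrors it meets.

\begin{lemma}\label{lem:fold}
Let $a,b\in T$ be distinct, and let $c,y\in V$ satisfy $|ay-c|<|y-c|$ and
$|by-c|\le|y-c|$. Then $|aby-c|<|y-c|$ or $|bay-c|<|y-c|$.
\end{lemma}

\begin{proof}
Put $u=y-c$. The first inequality says that the mirror of $a$ strictly
separates $c$ from $y$. So it contains a point $p=c+\lambda u$ with
$0<\lambda<1$, and $\bar au\ne u$. The second says that the mirror of $b$
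contains a point $q=c+\mu u$ with $0\le\mu\le1$. Using $ap=p$ and $bq=q$, we
write
\begin{align*}
ay-bc&=(ay-p)+(p-q)+(q-bc)
 =(1-\lambda)\,\bar au+(\lambda-\mu)\,u+\mu\,\bar bu
 &&\text{if }\mu\le\lambda,\\
by-ac&=(by-q)+(q-p)+(p-ac)
 =(1-\mu)\,\bar bu+(\mu-\lambda)\,u+\lambda\,\bar au
 &&\text{if }\mu>\lambda.
\end{align*}
The left-hand sides have lengths $|bay-c|$ and $|aby-c|$, respectively. Each
right-hand side is a convex combination of vectors of length $|u|$. It is
therefore shorter than $u$ as soon as two different vectors occur with positive
coefficients. If $\lambda\ne\mu$, then $u$ and $\bar au$ are two such vectors.
If $\lambda=\mu$, then $\bar au$ and $\bar bu$ are: were they equal, both
mirrors would pass through $p$ and be orthogonal to $u-\bar au\neq0$, forcing
$a=b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ball}]
Let $c$ be the centre of $B$. By (A1) we can choose $(r_1,\dots,r_m)$ in the
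given Hurwitz orbit so that $\sum_i|x_i-c|$ is minimal. Suppose that the path
leaves $B$, and let $i$ be the least index for which $|x_i-c|$ is maximal. Then
$0<i<m$. Put $y=x_i$, $a=r_i$ and $b=r_{i+1}$. We have $x_{i-1}=ay$ and
$x_{i+1}=by$, and $a\ne b$ by tightness, so Lemma~\ref{lem:fold} applies. The
moves $\sigma_i$ and $\sigma_i^{-1}$ replace $x_i$ by $aby$ and by $bay$,
respectively, and leave the other points of the path unchanged. One of them
thus decreases the sum, a contradiction.
\end{proof}

For reduced decompositions, the next statement is also a consequence of
\cite[Theorem~1.4]{BDSW14}.

\begin{corollary}\label{cor:fix}
If $w$ fixes a point $x$, then so does every entry of a tight decomposition
of $w$.
\end{corollary}

\begin{proof}
Taking $B=\{x\}$ gives an equivalent tuple whose entries all fix $x$. The two
tuples generate the same group.
\end{proof}

\section{Generating sets and nearest points}\label{sec:nearest}

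We now look for a point which $w$ moves by the least possible distance.

\begin{proposition}\label{prop:point}
Suppose that $t_1,\dots,t_{n+1}\in T$ generate $W$, and let $w=t_1\cdots t_k$
with $1\le k\le n+1$. Let $R$ be the group generated by the entries of a tight
decomposition of $w$. After replacing $(t_1,\dots,t_k)$ by a Hurwitz equivalent
tuple, there is a point $x\in V$ such that
\begin{equation}\label{eq:point}
wx=t_1x\ne x\qquad\text{and}\qquad
|y-x|\ge|t_1x-x|\quad\text{for all }y\in Rx\setminus\{x\}.
\end{equation}
\end{proposition}

The inequality comes from the fact that roots of one length are shortest
nonzero vectors of the lattice which they span.

\begin{lemma}\label{lem:lattice}
Let $G$ be a group of isometries of $V$ with linear parts in $W_\Phi$. Suppose
that $G$ is generated by one reflection $t\in T$ and by elements fixing a point
$x$. Then $|y-x|\ge|tx-x|$ for all $y\in Gx\setminus\{x\}$.
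\end{lemma}

\begin{proof}
Let $v=tx-x$, and let $L$ be the $\ZZ$-span of the orbit $W_\Phi v$. Each
generator $g$ satisfies $gx\in x+L$ and $\bar gL=L$, so $g(x+L)=x+L$. Hence
$Gx\subseteq x+L$.

Since $v$ is a real multiple of a root, the integrality of the Cartan numbers
gives $2(v'\mid v'')\in|v|^2\,\ZZ$ for all $v',v''\in W_\Phi v$. Also
$|v'|^2=|v|^2$. Expanding the square, we get $|z|^2\in|v|^2\,\ZZ$ for every
$z\in L$. So $|z|\ge|v|$ unless $z=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:point}]
By (A3) there is an index $j$ such that the roots of the $t_i$ with $i\ne j$
form a basis of $V$. The mirrors of these $n$ reflections meet in a point $o$.
If $j\le k$, Hurwitz moves turn $(t_1,\dots,t_j)$ into
$(t,t_1,\dots,t_{j-1})$ for some $t\in T$. We may therefore assume that $j=1$
or $j>k$.

\emph{Case 1: the reflections $t_2,\dots,t_{n+1}$ fix a common point $x$.}
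Then $wx=t_1x$, and $t_1x\ne x$ by (A2). Lemma~\ref{lem:lattice} with $G=W$
gives the inequality.

\emph{Case 2: they have no common fixed point.}
Then $j\ne1$, so $j>k$. Hence $t_1,\dots,t_k$ and $w$ fix $o$, and so does $R$
by Corollary~\ref{cor:fix}. For $g\in W$ let $g^\circ$ be the isometry which
has linear part $\bar g$ and fixes $o$. The map $g\mapsto g^\circ$ is a
homomorphism, and it is the identity on the stabilizer of $o$. Its image
\[
G=\langle t_1,\dots,t_k,t_{k+1}^\circ,\dots,t_{n+1}^\circ\rangle
\]
therefore contains $R$. The $n$ roots of $t_2,\dots,t_{n+1}$ are linearly
dependent, as otherwise the mirrors would meet. Choose $u\ne0$ orthogonal to
all of them and put $x=o+u$. All the listed generators of $G$ other than $t_1$
fix $x$, while $t_1x\ne x$ by (A3). Thus $wx=t_1x\ne x$, and
Lemma~\ref{lem:lattice} again gives the inequality.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

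The following slightly stronger form of Theorem~\ref{thm:main} is the one
suited to induction.

\begin{theorem}\label{thm:tight}
Let $W$ be an affine Coxeter group of rank $N$, generated by
$t_1,\dots,t_N\in T$, and let $0\le k\le N$. Every tight decomposition of
$w=t_1\cdots t_k$ is Hurwitz equivalent to $(t_1,\dots,t_k)$.
\end{theorem}

\begin{proof}
Assume first that $\Phi$ is irreducible, so that $N=n+1$. We use induction on
$k$, for all generating tuples at once. Let $(r_1,\dots,r_m)$ be a tight
decomposition of $w$, and put $R=\langle r_1,\dots,r_m\rangle$. If $k=0$, then
$w$ fixes every point, so $m=0$ by Corollary~\ref{cor:fix}.

Let $k\ge1$. By Proposition~\ref{prop:point} we may assume that some point $x$
satisfies \eqref{eq:point}. Let $B$ be the closed ball with diameter
$[x,t_1x]$. Every point of $B$ other than $t_1x$ is at distance less than
$|t_1x-x|$ from $x$, so
\[
B\cap Rx=\{x,t_1x\}.
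\]
By Proposition~\ref{prop:ball} we may assume that the path of $x$ under
$(r_1,\dots,r_m)$ visits only these two points. Its ends are different, so some
$r_i$ exchanges $x$ and $t_1x$. Only one reflection exchanges two given
distinct points, and thus $r_i=t_1$. Applying
$\sigma_{i-1}^{-1},\dots,\sigma_1^{-1}$ in turn, we obtain
\[
(r_1,\dots,r_m)\sim(t_1,r_2',\dots,r_m').
\]
Here $(r_2',\dots,r_m')$ is a tight decomposition of $t_2\cdots t_k$. It is
equivalent to $(t_2,\dots,t_k)$ by the induction hypothesis for the generating
tuple $(t_2,\dots,t_N,t_1)$. This settles the irreducible case.

In general, $W$ is a direct product of irreducible affine groups $W_h$ of ranks
$n_h+1$, and each reflection lies in one factor. The $t_i$ lying in $W_h$
generate $W_h$. There are at least $n_h+1$ of them by (A2) and (A3), because
mirrors with linearly independent roots have a common point. Since
$N=\sum_h(n_h+1)$, there are exactly $n_h+1$. A Hurwitz move simply swaps
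adjacent entries from different factors. So we can sort both $(t_1,\dots,t_k)$
and the given tight decomposition by factors, and apply the irreducible case
to the component of $w$ in each $W_h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the notation of Definition~\ref{def:qc}, the reflections
$t_1,\dots,t_k,s_{k+1},\dots,s_N$ generate $W$. Every element of $\Red_T(w)$ is
tight, hence Hurwitz equivalent to $(t_1,\dots,t_k)$ by
Theorem~\ref{thm:tight}.
\end{proof}

Theorem~\ref{thm:tight} also determines the orbits of longer decompositions.
The corresponding statement is known for finite groups \cite{LR16,DL24} and for
Coxeter elements of arbitrary Coxeter groups \cite{WY20}. The handling of equal
pairs in the proof is taken from Lewis and Reiner \cite{LR16}.

\begin{corollary}
Two reflection decompositions of a quasi-Coxeter element $w$ in an affine
Coxeter group are Hurwitz equivalent if and only if their entries give the same
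multiset of conjugacy classes.
\end{corollary}

\begin{proof}
Hurwitz moves preserve this multiset. For the converse, fix
$(t_1,\dots,t_N)\in\Red_T(w)$ generating $W$, and note that
\[
(b,a,a)\sim(a,a,b)\sim(b,bab,bab)\qquad(a,b\in T).
\]
By the first relation, a pair of equal adjacent entries can be moved freely.
Given a decomposition of $w$, create such pairs and move them to the end until
the remaining part is tight. By Theorem~\ref{thm:tight} the result is
equivalent to $(t_1,\dots,t_N,a_1,a_1,\dots,a_p,a_p)$ for some $a_i\in T$. The
two relations allow us to permute the pairs, and to conjugate any one pair by
any $t_i$, hence by any element of $W$. So the orbit depends only on the
multiset of conjugacy classes of $a_1,\dots,a_p$, and this is determined by the
multiset of the whole decomposition.
\end{proof}

\begin{remark}
Theorem~\ref{thm:tight} shows that $(t_1,\dots,t_k)$ is automatically reduced.
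For $k=N$ this is \cite[Proposition~5.1]{Weg20}. Moreover, $W_\Phi$ is a
standard parabolic subgroup of $W$, so the theorem also yields transitivity for
parabolic quasi-Coxeter elements of finite Weyl groups. It does not reach the
non-crystallographic groups treated in \cite{BGRW17}, for the reason shown in
the following example.
\end{remark}

\begin{example}
Let $x$ be a vertex of a regular pentagon, and let $t$ be the reflection which
sends $x$ to a non-adjacent vertex. Then $t$ and the reflection fixing $x$
generate the full symmetry group, but the neighbours of $x$ are closer to $x$
than $tx$ is. So Lemma~\ref{lem:lattice} fails in type $I_2(5)$.
\end{example}

\end{document}
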